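\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\init}{\operatorname{in}}

\begin{document}

\title{On Hitting Sets for Read-$k$ Oblivious Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic goal of algebraic complexity is to decide whether a polynomial from a given class is zero by evaluating it at a small, explicit set of points. For read-once oblivious branching programs, quasi-polynomially many points suffice, regardless of the order in which the variables are read. Much less is known when each variable may be read $k$ times. Anderson, Forbes, Saptharishi, Shpilka and Volk gave a test for such programs that runs in time $2^{\tilde O(n^{1-1/2^{k-1}})}$, but has to be told the order of the reads. They asked for a faster test, and for a fully black-box one. We answer both questions by constructing an explicit set of $2^{\tilde O(n^{1-1/k})}$ points that works for all orders at once. This is the first subexponential black-box test for polynomial-width programs, already for $k=2$, and it improves the saving in the exponent from $2^{1-k}$ to $1/k$. The proof adapts the halving argument that Shapira and Yuster used for $k$-majority tournaments. We also treat oblivious programs of slightly superlinear length with no bound on the number of reads.
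\end{abstract}

\section{Introduction}

A set $H \subseteq \F^n$ is a {\em hitting set} for a class of polynomials if every nonzero member of the class is nonzero at some point of $H$. Constructing small hitting sets is the black-box form of the polynomial identity testing problem. If every variable has degree at most $D$, then a grid of $(D+1)^n$ points is a hitting set. For polynomials computed by small circuits, hitting sets of polynomial size exist \cite{HS-1980}, but explicit ones are known only for restricted models.

In this paper we study oblivious algebraic branching programs. Such a {\em program}, of {\em width} $w$ and {\em length} $L$, is an expression
$$
f = u^{T} M_1(x_{\sigma(1)})\, M_2(x_{\sigma(2)}) \cdots M_L(x_{\sigma(L)})\, v\;,
$$
where $u,v \in \F^w$ and each $M_j$ is a $w \times w$ matrix of univariate polynomials. The map $\sigma:[L] \to [n]$ is its {\em read sequence}. The program is {\em read-$k$} if $\sigma$ takes every value at most $k$ times. In the following discussion $k$ is fixed, the width and the degrees are polynomial in $n$, and $\tilde O$ hides powers of $\log n$.

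Read-once programs go back to Nisan \cite{nisan-1991}. Raz and Shpilka \cite{RS-2005} tested them in polynomial time when the program is given. Forbes and Shpilka \cite{FS-2013} found hitting sets of quasi-polynomial size for a known read sequence, and Agrawal, Gurjar, Korwar and Saxena \cite{AGKS-2015} achieved the same for an unknown one. Quasi-polynomial hitting sets are also known for some subclasses of read-$k$ programs. These include sums of $k$ read-once programs \cite{GKST-2017}, programs that make $k$ passes in the same order \cite{AFSSV-2018}, multilinear read-$k$ formulas \cite{AMV-2015} and, by recent work of Kaplan and Shpilka \cite{KS-2026}, read-$4$ formulas.

General read-$k$ programs were studied by Anderson, Forbes, Saptharishi, Shpilka and Volk \cite{AFSSV-2018}. Given the read sequence, they constructed a hitting set of size $2^{\tilde O(n^{1-1/2^{k-1}})}$. To our knowledge this has remained the fastest test, even when the whole program is given. Their method applies the Erd\H{o}s--Szekeres theorem repeatedly, to find variables that appear monotonically in each of the $k$ reads. This accounts for the term $1/2^{k-1}$. It also explains why the read sequence is needed, since guessing those variables takes exponential time. They posed two problems about identity testing: to improve the running time, and to obtain a black-box test that works for an arbitrary, unknown read sequence. Our main result answers both.

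Throughout, $n,w \ge 2$, $D \ge 1$, and logarithms are in base $2$ unless indicated otherwise. The field $\F$ has any characteristic and at least $2(nD)^3$ elements. Over a smaller field, the points are taken in an extension, as usual.

\begin{theorem}\label{t:1}
	For every $k \ge 2$ there is an explicit set $H \subseteq \F^n$ with
	$$
	|H| \le (wD)^{O(k^2 n^{1-1/k})}
	$$
	that is a hitting set for the polynomials of individual degree at most $D$ computed by read-$k$ programs of width $w$, with any read sequence. The implied constant is absolute.
\end{theorem}

The set $H$ is written down in \eqref{e:H} below, and it can be listed in time polynomial in the stated bound. If the matrix entries have degree at most $d$, one may take $D=kd$.

Thus Theorem \ref{t:1} removes the need to know the read sequence, and at the same time improves the dependence of the exponent on $k$ exponentially. For $w$ and $D$ polynomial in $n$, our bound is $2^{o(n)}$ for all $k \le \log n/(4\log\log n)$, whereas the bound of \cite{AFSSV-2018} is trivial once $k > 1+\log\log n$.

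\subsection{Thin polynomials}

The proof uses only one property of programs, and our main technical result concerns all polynomials that have this property.

Cut the positions of a read sequence into intervals, called {\em blocks}. The {\em type} of a variable is the set of blocks in which it is read. A {\em class} is a nonempty set consisting of all the variables of one type. The {\em reach} $B^+$ of a class $B$ is the set of variables that are read in at least one block of its type. We identify variables with their indices.

A {\em read-$k$ sequence} is a map $\sigma:[kn] \to [n]$ that takes each value exactly $k$ times. We cut it by repeated halving. At {\em level} $0$ there is a single block, and the blocks of level $\ell+1$ are obtained by splitting each block of level $\ell$ into two intervals, as equally as possible. So level $\ell$ has $2^\ell$ blocks, each of length $\lfloor kn/2^\ell \rfloor$ or $\lceil kn/2^\ell \rceil$, and it has its own types, classes and reaches.

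For $B \subseteq C \subseteq [n]$, a polynomial $g$ can be written uniquely as
\begin{equation}\label{e:matrix}
g = \sum_{\alpha,\gamma} A_{\alpha,\gamma}(x_{C \setminus B})\, x_B^{\alpha}\, x_{[n] \setminus C}^{\gamma}\;.
\end{equation}
Let $\rk_{B,C}(g)$ be the rank of the matrix $(A_{\alpha,\gamma})$ over the field $\F(x_{C \setminus B})$. We say that $g$ is {\em $R$-thin} for $\sigma$ if $\rk_{B,B^+}(g) \le R$ for every class $B$ of every level. A read-$k$ program of width $w$ computes a $w^{2k}$-thin polynomial (see Section \ref{s:programs}). For thin polynomials we determine the correct power of $n$.

\begin{theorem}\label{t:2}
	Let $k \ge 2$ and $R \ge 1$, and consider polynomials of individual degree at most $D$.
	\begin{enumerate}
	\item[(i)] There is an explicit hitting set of size
	$$
	\left((D+1)^k R\right)^{O(k n^{1-1/k})}
	$$
	for the polynomials that are $R$-thin for some read-$k$ sequence.
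	\item[(ii)] For fixed $k$ and all large $n$, there is a read-$k$ sequence for which every hitting set for the $(D+1)$-thin polynomials has size at least $(D+1)^{\Omega_k(n^{1-1/k})}$.
	\end{enumerate}
\end{theorem}

Our starting point is the work of Shapira and Yuster \cite{SY-2026} on transitive sets in $k$-majority tournaments, where they improved an exponent $2^{-\Theta(k)}$ of Milans, Schreiber and West \cite{MSW-2011} to $\Omega(1/k)$. They halve each of the given linear orders, group the elements into types according to the halves containing them, and recurse. Each halving costs only a factor $2^{O(k)}$, and this produces the exponent. As they point out, the halving step is related to a lemma of Alon and Maass \cite{AM-1986}.

We use the same accounting. One halving shrinks the reach of a class by a factor of $2$, and multiplies our bound on the number of classes in a reach by $2^{k-1}$. The two quantities meet at about $n^{1-1/k}$. The extra difficulty here is that the test does not know the classes, so it cannot treat them one at a time. We treat all the classes of a level together, by passing to the terms of minimum weight for suitable weights on the variables. The main observation is that, once no two surviving monomials differ only inside $B^+$, the rank $\rk_{B,B^+}$ simply counts the different monomials that survive on $B$. This count is then small, and it tells us how many weights are needed at the next level.

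Several other ingredients are borrowed. The weights are those of Klivans and Spielman \cite{KS-2001}. Applying them in rounds, over growing scales, follows \cite{AGKS-2015}, and restricting to the surviving monomials after each round follows Fenner, Gurjar and Thierauf \cite{FGT-2016}. The rank bound for programs is essentially the one behind the lower bound in \cite{AFSSV-2018}.

\subsection{Programs of nearly linear length}

Since Theorem \ref{t:1} allows $k$ to grow almost logarithmically, one can hope to replace the bound on the number of reads by a bound on their average. This is indeed possible.

\begin{proposition}\label{p:length}
	Let $\kappa \ge 1$ and let $n$ be sufficiently large. There is an explicit hitting set of size
	$$
	(D+1)^{O(\kappa n \log\log n/\log n)}
	$$
	for the polynomials of individual degree at most $D$ computed by programs of length at most $\kappa n$ and width at most $2^{n^{1/3}}$, with any read sequence.
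\end{proposition}

In particular, $2^{o(n)}$ points suffice for multilinear polynomials computed by programs of polynomial width and length $o(n\log n/\log\log n)$.

Our bounds are subexponential, and they are still far from the quasi-polynomial bound known for $k=1$. We expect that the latter extends to every fixed $k$, but we do not prove this even for $k=2$.

\begin{conjecture}\label{conj:1}
	For every fixed $k$, the class in Theorem \ref{t:1} has an explicit hitting set of size quasi-polynomial in $nwD$.
\end{conjecture}

\noindent
By Theorem \ref{t:2}(ii), any improvement of the exponent $1-1/k$ has to use more about programs than the thinness defined above.

\paragraph{Paper organization:} Theorem \ref{t:2} is proved in Section \ref{s:thin}. In Section \ref{s:programs} we show that programs compute thin polynomials and deduce Theorem \ref{t:1}. Proposition \ref{p:length} is proved in Section \ref{s:length}.

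\section{Hitting thin polynomials}\label{s:thin}

All polynomials in $x_1,\ldots,x_n$ in this section have individual degree at most $D$. Put $q=nD$, fix a prime $p$ with $q^2<p<2q^2$, and fix a set $S \subseteq \F$ of $2q^3$ elements. For $a \in \{0,\ldots,p-1\}$ define the {\em weight}
$$
\omega^{(a)} = (a \bmod p,\ a^2 \bmod p,\ \ldots,\ a^n \bmod p) \in \{0,\ldots,p-1\}^n\;,
$$
and let $\Omega$ be the set of these $p$ weights. All our hitting sets have the form
\begin{equation}\label{e:H}
H_m = \left\{ \Big(\prod_{j=1}^m t_j^{\omega_j(1)},\ \ldots,\ \prod_{j=1}^m t_j^{\omega_j(n)}\Big) \;:\; \omega_1,\ldots,\omega_m \in \Omega,\ \ t_1,\ldots,t_m \in S \right\},
\end{equation}
with the convention $0^0=1$. Note that $|H_m| \le (4q^5)^m \le q^{7m}$.

The {\em support} of a polynomial is the set of exponent vectors of its nonzero terms. For $g \neq 0$ and $\omega \in \Omega$, let $\init_\omega(g)$ be the sum of those terms of $g$ whose exponent vector $e$ minimizes $\omega \cdot e$ over the support. A {\em degeneration of $g$ of length $m$} is a polynomial
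$$
\init_{\omega_m}(\cdots \init_{\omega_2}(\init_{\omega_1}(g)) \cdots)
\qquad \text{with } \omega_1,\ldots,\omega_m \in \Omega\;.
$$
It is nonzero, and its support consists of those $e$ in the support of $g$ for which $(\omega_1 \cdot e,\ldots,\omega_m \cdot e)$ is lexicographically smallest. The following standard fact reduces our task to finding short degenerations.

\begin{lemma}\label{l:hit}
	If $f \neq 0$ has a degeneration of length at most $m$ that is a single term, then $f$ is nonzero at some point of $H_m$.
\end{lemma}
\begin{proof}
	Appending weights does not change a single term, so we may assume that the degeneration is given by $\omega_1,\ldots,\omega_m$. Let $e$ be its exponent vector. Substitute $x_i=\prod_j t_j^{\omega_j(i)}$ in $f$, where the $t_j$ are indeterminates. The monomial $\prod_j t_j^{\omega_j \cdot e}$ comes from exactly one term of $f$, so the resulting polynomial is nonzero. Its degree in each $t_j$ is at most $nD(p-1)<|S|$. Hence it does not vanish on all of $S^m$.
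\end{proof}

We next show that degenerations of a thin polynomial are thin.

\begin{lemma}\label{l:rank}
	If $g'$ is a degeneration of $g$, then $\rk_{B,C}(g') \le \rk_{B,C}(g)$ for all $B \subseteq C \subseteq [n]$.
\end{lemma}
\begin{proof}
	It suffices to consider $g'=\init_\omega(g)$. Let $\mu$ be the minimum of $\omega \cdot e$ over the support of $g$, and let
	$$
	g_t = t^{-\mu}\, g(t^{\omega(1)}x_1,\ldots,t^{\omega(n)}x_n)\;.
	$$
	This is a polynomial in $t$ and $x$, and it equals $g'$ at $t=0$. Let $A$ and $A_t$ be the matrices of $g$ and $g_t$ in \eqref{e:matrix}. We obtain $A_t$ from $A$ by substituting $t^{\omega(i)}x_i$ for $x_i$, for each $i \in C \setminus B$, and then multiplying the rows and columns by integer powers of $t$. So every minor that is zero in $A$ is also zero in $A_t$. The entries of $A_t$ are polynomials in $t$ and $x_{C \setminus B}$. We may therefore set $t=0$, and the same minor is zero in the matrix of $g'$.
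\end{proof}

For $C \subseteq [n]$, let $N_C(g)$ be the number of different restrictions to $C$ of the vectors in the support of $g$. Clearly
\begin{equation}\label{e:count}
N_C(g) \le (D+1)^{|C|} \qquad \text{and} \qquad N_{C \cup C'}(g) \le N_C(g)\, N_{C'}(g)\;.
\end{equation}
We say that $g$ is {\em $C$-separated} if no two distinct vectors in its support agree outside $C$. In particular, a nonzero $[n]$-separated polynomial is a single term. The next lemma converts a bound on the rank into a bound on the support.

\begin{lemma}\label{l:count}
	If $g$ is $C$-separated and $B \subseteq C$, then $N_B(g)=\rk_{B,C}(g)$.
\end{lemma}
\begin{proof}
	Consider the matrix $(A_{\alpha,\gamma})$ in \eqref{e:matrix}. For each $\gamma$, at most one vector in the support of $g$ equals $\gamma$ outside $C$. So each column has at most one nonzero entry. The rank of such a matrix is the number of its nonzero rows, and here this number is $N_B(g)$.
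\end{proof}

The number of weights needed to make $g$ separated on $C$ depends only on $N_C(g)$. The total number of terms of $g$ plays no role.

\begin{lemma}\label{l:separate}
	Let $g \neq 0$, let $Q \ge 1$, and let $\mathcal{C}$ be a family of at most $n$ subsets of $[n]$ with $N_C(g) \le Q$ for all $C \in \mathcal{C}$. Then $g$ has a degeneration of length at most $2+2\log_q Q$ that is $C$-separated for every $C \in \mathcal{C}$.
\end{lemma}
\begin{proof}
	For each $C \in \mathcal{C}$, take all differences of two distinct restrictions to $C$ of vectors in the support of $g$, and extend them by zeros outside $C$. Let $\Delta \subseteq \mathbb{Z}^n \setminus \{0\}$ be the set of all these vectors. Then $|\Delta| \le nQ^2 \le qQ^2$.

	The entries of any $\delta \in \Delta$ have absolute value at most $D<p$. Hence $\sum_i \delta_i z^i$ is a nonzero polynomial modulo $p$, of degree at most $n$. If $\omega^{(a)} \cdot \delta=0$, then $a$ is one of its roots. So a uniformly random choice of $a$ gives $\omega^{(a)} \cdot \delta=0$ with probability at most $n/p<1/q$.

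	Let $m=\lfloor 2+2\log_q Q \rfloor$, so that $q^m>|\Delta|$. By the union bound, there are $\omega_1,\ldots,\omega_m \in \Omega$ such that no $\delta \in \Delta$ is orthogonal to all of them. Let $g'$ be the corresponding degeneration. Any two vectors $e,e'$ in its support satisfy $\omega_j \cdot (e-e')=0$ for every $j$, so $e-e' \notin \Delta$. If they agree outside some $C \in \mathcal{C}$, then $e-e' \in \Delta \cup \{0\}$, and thus $e=e'$.
\end{proof}

We have two ways of bounding $N_{B^+}(g)$. At a deep level the reach has few variables, and at a shallow level it consists of few classes of the next level.

\begin{lemma}\label{l:types}
	Let $B$ be a class of level $\ell$ of a read-$k$ sequence. Then $|B^+| \le k\lceil kn/2^\ell \rceil$, and $B^+$ is a union of at most $2k \cdot 2^{(\ell+1)(k-1)}$ classes of level $\ell+1$.
\end{lemma}
\begin{proof}
	The type of $B$ consists of at most $k$ blocks, each of length at most $\lceil kn/2^\ell \rceil$. This gives the first claim. These blocks split into at most $2k$ blocks of level $\ell+1$, and a variable lies in $B^+$ exactly when its type at level $\ell+1$ contains one of them. A type containing a given block is specified by listing $k-1$ further blocks, with repetitions allowed. So at most $2^{(\ell+1)(k-1)}$ types of level $\ell+1$ contain any given block.
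\end{proof}

For the rest of this section, let
$$
s=n^{1-1/k} \qquad \text{and} \qquad h=\left\lfloor \frac{\log n}{k} \right\rfloor, \qquad \text{so that} \qquad \tfrac12 n^{1/k} < 2^h \le n^{1/k}\;.
$$

\begin{lemma}\label{l:isolate}
	Let $k \ge 2$, and let $f \neq 0$ be $R$-thin for some read-$k$ sequence. Then $f$ has a degeneration that is a single term and has length at most
	$$
	m = \left\lfloor 2h+2+2\log_q\left((D+1)^{3k^2s}R^{4ks}\right) \right\rfloor.
	$$
\end{lemma}
\begin{proof}
	Set $g_{h+1}=f$. For $\ell=h,h-1,\ldots,0$ we construct a degeneration $g_\ell$ of $g_{\ell+1}$ that is $B^+$-separated for every class $B$ of level $\ell$. Such a $g_\ell$ is also a degeneration of $f$, so Lemmas \ref{l:count} and \ref{l:rank} give
	\begin{equation}\label{e:invariant}
	N_B(g_\ell) = \rk_{B,B^+}(g_\ell) \le \rk_{B,B^+}(f) \le R \qquad \text{for every class $B$ of level $\ell$.}
	\end{equation}
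	Each level has at most $n$ classes. By Lemma \ref{l:separate}, we can therefore obtain $g_\ell$ from $g_{\ell+1}$ using at most $2+2\log_q Q_\ell$ weights, provided that $N_{B^+}(g_{\ell+1}) \le Q_\ell$ for all classes $B$ of level $\ell$.

	For $\ell=h$, Lemma \ref{l:types} gives $|B^+| \le k(2ks+1) \le 3k^2s$. By the first inequality in \eqref{e:count} we may take
	$$
	Q_h=(D+1)^{3k^2s}\;.
	$$
	For $\ell<h$, we combine the second part of Lemma \ref{l:types} with \eqref{e:invariant} for level $\ell+1$. By the second inequality in \eqref{e:count} we may take
	$$
	Q_\ell=R^{\,2k \cdot 2^{(\ell+1)(k-1)}}\;.
	$$

	The only class of level $0$ is $[n]$, and its reach is $[n]$. Hence $g_0$ is a single term. Since $k \ge 2$, we have
	$$
	\sum_{\ell=0}^{h-1} 2^{(\ell+1)(k-1)} \le 2 \cdot 2^{h(k-1)} \le 2s\;,
	$$
	and so $\prod_{\ell=0}^h Q_\ell \le (D+1)^{3k^2s}R^{4ks}$. The total number of weights used is an integer that is at most $\sum_{\ell=0}^h (2+2\log_q Q_\ell)$, so it is at most $m$.
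\end{proof}

Neither $m$ nor $H_m$ depends on the read sequence, which enters only in the analysis. This yields the upper bound.

\begin{lemma}\label{l:upper}
	With $m$ as in Lemma \ref{l:isolate}, $H_m$ is a hitting set for the polynomials that are $R$-thin for some read-$k$ sequence, and $|H_m| \le ((D+1)^kR)^{O(ks)}$.
\end{lemma}
\begin{proof}
	The first claim follows from Lemmas \ref{l:hit} and \ref{l:isolate}. For the second,
	$$
	|H_m| \le q^{7m} \le q^{14(h+1)}(D+1)^{42k^2s}R^{56ks}\;.
	$$
	As $q \le (D+1)^{1+\log n}$, $h \le \log n$ and $s \ge \sqrt{n}$, the first factor is $(D+1)^{O(s)}$.
\end{proof}

We now turn to the lower bound. The idea is to place many variables in one block of level $h$, while giving all of them different types.

\begin{lemma}\label{l:lower}
	Suppose that $2^h \ge k \ge 2$. There is a read-$k$ sequence for which every hitting set for the $(D+1)$-thin polynomials has at least $(D+1)^{\binom{2^h-1}{k-1}}$ points.
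\end{lemma}
\begin{proof}
	Fix a block $I$ of level $h$. Let $Y$ be a set of $\binom{2^h-1}{k-1}$ variables, one for each set of $k-1$ blocks of level $h$ other than $I$. Read each variable of $Y$ once in $I$ and once in each block of its set. There is room for this, since every block receives at most $|Y| \le 2^{h(k-1)} \le n/2^h$ reads. Fill the remaining positions with the other variables, $k$ times each.

	We claim that every polynomial $g$ in the variables of $Y$ is $(D+1)$-thin. Let $B$ be a class of level $\ell$, and consider the matrix in \eqref{e:matrix} with $C=B^+$. If $|B \cap Y| \le 1$, then it has at most $D+1$ nonzero rows. Otherwise $\ell<h$, because the variables of $Y$ have distinct types at level $h$, and hence at all deeper levels. The type of $B$ then includes the block of level $\ell$ containing $I$. So $Y \subseteq B^+$, and the matrix has at most one nonzero column. This proves the claim.

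	The polynomials in the variables of $Y$ form a vector space of dimension $(D+1)^{|Y|}$. Any set with fewer points than this is annihilated by a nonzero member of the space.
\end{proof}

For fixed $k$ and large $n$ we have $\binom{2^h-1}{k-1}=\Omega_k(n^{1-1/k})$. Thus Lemmas \ref{l:upper} and \ref{l:lower} give the two parts of Theorem \ref{t:2}. \qed

\section{Read-\texorpdfstring{$k$}{k} programs}\label{s:programs}

It remains to bound the ranks for a program. We allow arbitrary blocks, since this is needed in the next section.

\begin{lemma}\label{l:program}
	Let $f$ be computed by a program of width $w$ whose read sequence is cut into blocks. If the type of a class $B$ is nonempty and has at most $k$ blocks, then $\rk_{B,B^+}(f) \le w^{2k}$.
\end{lemma}
\begin{proof}
	Suppose that there are $r$ blocks, and let $P_j$ be the product of the matrices in the $j$'th block. Then
	$$
	f = \sum_{c_0,\ldots,c_r \in [w]} u_{c_0}\, P_1[c_0,c_1]\, P_2[c_1,c_2] \cdots P_r[c_{r-1},c_r]\, v_{c_r}\;.
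	$$
	Let $T \subseteq [r]$ be the type of $B$. Group the summands according to the values of the indices $c_{j-1}$ and $c_j$ with $j \in T$. There are at most $w^{2k}$ groups. Within a group, the factor $a=\prod_{j \in T}P_j[c_{j-1},c_j]$ is common to all summands, and it involves only variables of $B^+$. The remaining factors sum to a polynomial $b$ that involves no variable of $B$, because these variables are read only in the blocks of $T$.

	Write $a=\sum_\alpha a_\alpha x_B^\alpha$ and $b=\sum_\gamma b_\gamma x_{[n] \setminus B^+}^\gamma$, where the $a_\alpha$ and $b_\gamma$ are polynomials in $x_{B^+ \setminus B}$. The matrix of $ab$ in \eqref{e:matrix} is $(a_\alpha b_\gamma)$, which has rank at most $1$. The matrix of $f$ is a sum of at most $w^{2k}$ such matrices.
\end{proof}

Given a read-$k$ program, append identity matrices until every variable is read exactly $k$ times. By Lemma \ref{l:program}, the polynomial it computes is $w^{2k}$-thin for the resulting sequence. Since $D+1 \le wD$, Theorem \ref{t:2}(i) with $R=w^{2k}$ gives Theorem \ref{t:1}. \qed

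\section{Oblivious programs of nearly linear length}\label{s:length}

In this section we prove Proposition \ref{p:length}. Here two rounds of weights are enough. Put
$$
K=\left\lfloor \frac{\log n}{4\log\log n} \right\rfloor \qquad \text{and} \qquad Q=(D+1)^{2\kappa n/K}\;.
$$
Let $f \neq 0$ have individual degree at most $D$, and let it be computed by a program of length at most $\kappa n$ and width $w \le 2^{n^{1/3}}$. Cut the read sequence into at most $K^2$ blocks, each of length at most $\lceil \kappa n/K^2 \rceil$.

Call a class {\em light} if its type is nonempty and has at most $K$ blocks. The number of light classes is at most $(K^2)^K \le (\log n)^{2K} \le \sqrt{n}$. Variables of empty type do not occur in $f$. Every other variable outside the light classes is read more than $K$ times, so there are at most $\kappa n/K$ such variables.

For large $n$, every light class $B$ satisfies $|B^+| \le K\lceil \kappa n/K^2 \rceil \le 2\kappa n/K$, and hence $N_{B^+}(f) \le Q$. By Lemma \ref{l:separate}, $f$ has a degeneration $g$ of length at most $2+2\log_q Q$ that is $B^+$-separated for all light classes $B$. Lemmas \ref{l:count}, \ref{l:rank} and \ref{l:program} give $N_B(g) \le w^{2K}$ for each of them. It now follows from \eqref{e:count} that
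$$
N_{[n]}(g) \le w^{2K\sqrt{n}}\,(D+1)^{\kappa n/K} \le 2^{2Kn^{5/6}}(D+1)^{\kappa n/K} \le Q\;,
$$
where the last inequality holds for large $n$.

Apply Lemma \ref{l:separate} again, to $g$ and $\mathcal{C}=\{[n]\}$. We obtain a degeneration of $f$ that is a single term and has length at most $m=\lfloor 4+4\log_q Q \rfloor$. By Lemma \ref{l:hit}, $f$ is nonzero at some point of $H_m$. Finally,
$$
|H_m| \le q^{28}Q^{28} = (D+1)^{O(\kappa n/K)}\;,
$$
which is the claimed bound. \qed

\end{document}
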